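\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Finite-size critical point of the dissipative Lipkin-Meshkov-Glick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the quantum phase transition of the Lipkin-Meshkov-Glick model in a bosonic reservoir beyond the thermodynamic limit and without a weak-coupling approximation.
For an interaction of positive form, the critical coupling is known to equal that of the isolated model at $N=\infty$.
We prove that the leading correction is of order $1/N$ for sub-Ohmic and $(\ln N)/N$ for Ohmic reservoirs, and we compute both coefficients.
The result holds whenever the renormalized spin-spin interaction is ferromagnetic, and as an upper bound at any coupling strength.
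For the multi-spin-boson model, it proves a formula of Winter and Rieger in the sub-Ohmic case and shows that the Ohmic case has an additional logarithm with the universal coefficient $3/\pi^2$.
We also determine the critical finite-size scaling for every spectral exponent $s$.
That of the isolated model survives precisely for $s>2$.
\end{abstract}

\maketitle

\section{Introduction}

At a continuous quantum phase transition the excitation gap closes, so that even a weakly coupled environment cannot be regarded as a small perturbation.
Collective spin models are a natural setting in which to study this problem.
The Lipkin-Meshkov-Glick (LMG) model~\cite{lmg} of $N$ spins in a field $h$ orders when the spin-spin coupling $\gamma$ exceeds $h$, and its finite-size scaling is well understood in the absence of a reservoir~\cite{dusuel}.

Kopylov and Schaller~\cite{ks} coupled this model to a bosonic reservoir through a positive operator.
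Using a polaron transform and a master equation, they found that the critical point stays at $\gamma=h$ for $N\to\infty$.
For the Dicke model, the same conclusion has since been reached at arbitrary damping, and the analysis has been extended to finite temperature~\cite{lamberto,orlando}.
These results rest on the quadratic bosonic theory that describes $N=\infty$.
The reservoir is also known to change the critical fluctuations, both in driven Dicke models~\cite{nagy,lundgren} and in an LMG model attached to metallic leads~\cite{jorge}.

The quadratic theory misses an effect of reservoirs whose spectral density behaves as $\nu^s$ with $s\le1$.
Such a reservoir can localize even a single spin~\cite{spohn,betz}, so one expects a sharp transition at finite $N$, at some coupling $\gamma_c(N)$.
The closest earlier work on its position is by Winter and Rieger~\cite{winter}, who considered spins without direct interaction (see also Ref.~\cite{scarlatella}).
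A Landau argument led them to a relative correction of order $1/N$ with an undetermined coefficient, which they tested by Monte Carlo simulations for $0.1\le s\le0.9$.

In this paper we determine $\gamma_c(N)-h$ to leading order, with a proof that starts from the full spin-reservoir Hamiltonian.
The $1/N$ law holds for $s<1$, and we give its coefficient in closed form.
It fails for $s=1$, where the shift is $12h\ln N/(\pi\eta N)$ for a spectral density $\eta\nu$.
A classical analogue is the logarithmic shift in two-dimensional Kac-Ising models, for which Cassandro, Marra and Presutti~\cite{cmp} proved a one-sided bound.

Sec.~\ref{sec:model} introduces the model and criteria for order and disorder.
In Sec.~\ref{sec:response} we derive two-sided bounds on the response function.
These yield the critical point and the finite-size scaling in Sec.~\ref{sec:results}.
The longer derivations are given in the appendices.

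\section{Model}\label{sec:model}

\subsection{Hamiltonian and order parameter}

We consider a collective spin of length $N/2$ and set $X=J_x/\sqrt N$.
The Hamiltonian of Ref.~\cite{ks} is
\begin{align}\label{eq:H}
H&=-hJ_z-\gamma X^2+H_R\,,\notag\\
H_R&=\sum_k\nu_k\Big(c_k^\dag+\frac{g_k}{\nu_k}X\Big)\Big(c_k+\frac{g_k}{\nu_k}X\Big)\,,
\end{align}
with $h>0$ and $\gamma\ge0$.
The spectral density $\Gamma(\nu)=2\pi\sum_kg_k^2\delta(\nu-\nu_k)$ is taken as
\begin{equation}
\Gamma(\nu)=\eta\,\omega_c^{1-s}\nu^s\phi(\nu/\omega_c)\,,\qquad \eta,s>0\,,
\end{equation}
where $\phi\ge0$ is bounded, $\phi(u)=1+O(u)$, and $\int_0^\infty u^s\phi(u)du<\infty$.
This includes sharp and exponential cutoffs.
Expanding $H_R$ replaces $\gamma$ by
\begin{equation}
\tilde\gamma=\gamma-E_r\,,\qquad E_r=\sum_k\frac{g_k^2}{\nu_k}\,.
\end{equation}
We call the model ferromagnetic if $\tilde\gamma\ge0$.

The reservoir will enter through the functions
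\begin{align}\label{eq:KD}
K(\omega)&=\sum_k\frac{g_k^2}{\nu_k}\frac{\omega^2}{\omega^2+\nu_k^2}\,,&
D(\omega)&=\frac{\omega^2}{h}+K(\omega)\,,\notag\\
I(t)&=\int_0^\infty\frac{d\omega}{2\pi}\frac{1}{t+D(\omega)}\,,&
w&=\int_0^\infty\frac{d\omega}{2\pi}\frac{K(\omega)}{D(\omega)}\,.
\end{align}
Note that $0\le K\le E_r$ and $w\le\sqrt{hE_r}/4$.
Moreover, $I(t)$ decreases while $tI(t)$ increases.

Let $E(b)$ be the infimum of the spectrum of $H-bX$, and let $E=E(0)$.
The order parameter at fixed $N$ is
\begin{equation}
m=\lim_{b\downarrow0}\frac{E-E(b)}{b}\,.
\end{equation}

\subsection{Imaginary-time representation}

We work with finitely many modes and remove this discretization at fixed $N$.
That is, we replace $\Gamma(\nu)d\nu/(2\pi\nu)$ by finitely many weights $g_k^2/\nu_k$ that have the same sum $E_r$, converge weakly, and keep $\sum_kg_k^2$ bounded.
Then $K$, $w$, and $I(t)$ for $t>0$ converge.
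A statement about expectation values in a continuous reservoir refers to every limit point of this procedure.

With finitely many modes, $H$ has a unique, gapped ground state $\Omega$.
It is positive in the basis that diagonalizes $X$ and $q_k=c_k+c_k^\dag$, has Gaussian decay in the $q_k$, and is even under $(X,q)\to(-X,-q)$.
We write $\avg{\cdot}$ for expectation values in $\Omega$, and set $\cH=H-E$ and $x=\avg{X^2}$.

In the Feynman-Kac representation, the $N$ Ising spins $\sigma_x$ flip at rate $h/2$.
Integrating out the reservoir gives their paths the weight
\begin{equation}\label{eq:weight}
\exp\Big[\frac12\iint V(\tau-\tau')X(\tau)X(\tau')\,d\tau d\tau'\Big]\,,
\end{equation}
where $V(\tau)=2\tilde\gamma\delta(\tau)+W(\tau)$ and $W(\tau)=\sum_kg_k^2e^{-\nu_k|\tau|}$.
The Fourier transform of $V$ is $2[\gamma-K(\omega)]$.
Since $X^2\le N/4$, a change $\delta W$ of the kernel changes $E(b)$ by at most $N\|\delta W\|_{L^1}/8$.
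Hence $E(b)$ converges to its continuum value.

For $\tilde\gamma\ge0$, Eq.~\eqref{eq:weight} is a continuous-time limit of Ising models with nonnegative pair couplings and no field.
In such models, every $2k$-point function is at most the sum over pairings of products of two-point functions~\cite{newman}.
The case $k=2$ is the Lebowitz inequality~\cite{lebowitz}.
This Gaussian inequality carries over to $X(\tau)$.

Let $Y_L=L^{-1}\int_0^LX(\tau)d\tau$, and let $\chi=\int\avg{X(\tau)X(0)}d\tau$ be the susceptibility.
The quantity
\begin{equation}
\frac1L\ln\avg{e^{bLY_L}}=\frac1L\ln\avg{e^{-L(\cH-bX)}}
\end{equation}
is at most $E-E(b)$ and tends to it as $L\to\infty$.
This gives two criteria.

(i) For $\tilde\gamma\ge0$, the Gaussian inequality yields $E-E(b)\le\chi b^2/2$.
Thus $m=0$ if $\chi$ stays bounded as the discretization is removed.

(ii) Suppose there are $\theta,p_0>0$ such that, for arbitrarily large $L$, ${\rm Prob}(Y_L\ge\theta)\ge p_0$ in all sufficiently fine discretizations.
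Then $E-E(b)\ge b\theta+L^{-1}\ln p_0$, and so $m\ge\theta$.

From now on $N$ is large, and $h$ is the unit of energy in error terms.
Constants $C,c>0$ never depend on $N$ or the discretization.
In Sec.~\ref{sec:response} they depend only on upper bounds for $E_r$ and $\sum_kg_k^2$.
Elsewhere they may depend on $\Gamma$, locally uniformly in $\eta$.

\section{Response function}\label{sec:response}

\subsection{Two-sided bounds}

Set $P=J_y/\sqrt N$, $Z=2J_z/N$, $z=\avg Z$, and
\begin{equation}
Q_k=q_k+\frac{2g_k}{\nu_k}X\,,\qquad F=2\gamma X-\sum_kg_kQ_k\,.
\end{equation}
With $\dot A=\ii[H,A]$, the exact equations of motion are
\begin{align}\label{eq:eom}
\dot X&=hP\,,\qquad \dot P=-hX+\frac z2(F+R)\,,\notag\\
\ddot q_k&=-\nu_k^2Q_k\,,\qquad R=\frac{\{F,Z-z\}}{2z}\,.
\end{align}
Here $0<z\le1$, because $hz/4=\avg{X\cH X}>0$.
The Holstein-Primakoff approximation amounts to setting $z=1$ and $R=0$, which we do not do.

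Let $G(\omega)$ be the Fourier transform of $G(\tau)=\avg{X(\tau)X(0)}$, and define
\begin{align}\label{eq:Mdef}
\Delta&=\frac1{2\chi}\,,\qquad D_z(\omega)=\frac{\omega^2}{hz}+K(\omega)\,,\notag\\
M&=\frac hz-\gamma+\frac2{z^2}\Big[\frac{\avg{FX}}N-\frac{\tilde\gamma}2{\rm Var}(Z)\Big]\,.
\end{align}
In App.~\ref{app:response} we show that, at any coupling strength,
\begin{equation}\label{eq:sandwich}
\Delta+D_z(\omega)\le\frac1{2G(\omega)}\le M+D_z(\omega)\,.
\end{equation}
The left inequality is an infrared bound in the spirit of Refs.~\cite{fss,dls}, and the right one is of Bogoliubov type.
They imply
\begin{equation}\label{eq:xbounds}
0<\Delta\le M\,,\qquad zI(M)\le x\le I(\Delta)\,.
\end{equation}
For $\gamma<h$ and $\omega>0$ we also obtain
\begin{equation}\label{eq:reverse}
\frac1{2G(\omega)}\ge M+D_z(\omega)-\frac{\avg{R^2}}{2\omega}\,.
\end{equation}

The static quantities in these bounds are estimated in App.~\ref{app:moments}.
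For $0\le\gamma\le h(1+N^{-1/2})$ and any coupling strength, one has $1-z=O(N^{-1/2})$ and
\begin{equation}\label{eq:M}
M=h-\gamma+\frac{6hx-2w-h}N+O\Big(\frac{\delta(1+x)}N\Big)\,,
\end{equation}
where $\delta=|h-\gamma|+N^{-1/2}$.
If $E_r\le\gamma\le h$, then in addition
\begin{equation}\label{eq:R2}
\avg{R^2}\le C(1+x)^3/N^2\,.
\end{equation}

For $|\gamma-h|\le hN^{-1/2}$, the positivity of $M$ forces
\begin{equation}\label{eq:xlow}
\Big(6h+\frac C{\sqrt N}\Big)x\ge N(\gamma-h)+2w+h-\frac C{\sqrt N}\,.
\end{equation}
Any lower bound on $x$ persists at larger $\gamma$, since $x=-\partial E/\partial\gamma$ and $E$ is concave in $\gamma$.

\subsection{Static susceptibility}

To exclude order we need a lower bound on $\Delta$, but Eq.~\eqref{eq:reverse} is useless at $\omega=0$.
In the ferromagnetic case, the Lebowitz inequality transfers it to zero frequency.
It was used in a similar differential form by Glimm and Jaffe~\cite{gj} to obtain mean-field bounds.

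Let $\gamma\ge E_r$, and multiply $\gamma$ and all $g_k^2$ by $\kappa\in[0,1]$.
This multiplies $V$ by $\kappa$.
The functions in Eq.~\eqref{eq:KD} will keep their values at $\kappa=1$.
Define the self-energy $\Sigma_\kappa$ by
\begin{equation}
\frac1{2G_\kappa(\omega)}=h+\frac{\omega^2}h-\kappa[\gamma-K(\omega)]+\Sigma_\kappa(\omega)\,,
\end{equation}
so that $\Sigma_0=0$.
As the ground state is gapped, we may differentiate in $\kappa$.
The Lebowitz inequality then says that
\begin{equation}
\Xi(\tau)=(G_\kappa*V*G_\kappa)(\tau)-\partial_\kappa G_\kappa(\tau)\ge0\,.
\end{equation}
The Fourier transform of $\Xi$ is $2G_\kappa(\omega)^2\partial_\kappa\Sigma_\kappa(\omega)$, and its modulus is largest at $\omega=0$.
Therefore
\begin{equation}\label{eq:transfer}
\partial_\kappa\Sigma_\kappa(0)\ge\Big[\frac{G_\kappa(\omega)}{G_\kappa(0)}\Big]^2|\partial_\kappa\Sigma_\kappa(\omega)|\,.
\end{equation}
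In particular $\Sigma_\kappa(0)$ is nonnegative and increasing, and $\Delta_\kappa\ge t_\kappa$ with $t_\kappa=h-\kappa\gamma$.
By criterion (i), $m=0$ for $E_r\le\gamma<h$.

Now let $h\le\gamma\le2h$, and fix $0<t\le h/2$ and $\omega>0$.
Set $\kappa_1=(h-t)/\gamma\ge1/4$ and $\bar I=1+I(t)$.
For $\kappa\le\kappa_1$ we have $t_\kappa+\kappa K\ge t+\kappa_1K$, because $K\le\gamma$.
Hence Eq.~\eqref{eq:sandwich} gives $x_\kappa\le4I(t)$, and Eq.~\eqref{eq:M} gives $M_\kappa\le t_\kappa+C\bar I/N$.
Using Eq.~\eqref{eq:sandwich} again,
\begin{equation}\label{eq:ratio}
\frac{G_\kappa(\omega)}{G_\kappa(0)}\ge\frac{t_\kappa}{M_\kappa+2D(\omega)}\ge1-C\,\frac{\bar I/N+D(\omega)}t\,.
\end{equation}

Reducing $K$ increases $I$ and decreases $w$.
At $\kappa=\kappa_1$, Eq.~\eqref{eq:xbounds} therefore yields
\begin{equation}
x_{\kappa_1}\ge zI\Big(t+\frac{C\bar I}N\Big)\ge I(t)-C\bar I\Big(\frac1{\sqrt N}+\frac{\bar I}{Nt}\Big)\,.
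\end{equation}
Inserting this into Eqs.~\eqref{eq:reverse}--\eqref{eq:R2}, we find $N\Sigma_{\kappa_1}(\omega)\ge a(t)-C\bar I\epsilon$, where
\begin{align}\label{eq:eps}
a(t)&=6hI(t)-2w-h\,,\notag\\
\epsilon&=t+\frac1{\sqrt N}+\frac{\bar I/N+D(\omega)}t+\frac{\bar I^2}{N\omega}\,.
\end{align}
Finally, we integrate Eq.~\eqref{eq:transfer} from $0$ to $\kappa_1$ with the help of Eq.~\eqref{eq:ratio}.
Since $\Sigma_1(0)\ge\Sigma_{\kappa_1}(0)\ge0$ and $a(t)\le C\bar I$, the result is
\begin{equation}\label{eq:main}
\Delta\ge h-\gamma+\frac{a(t)-C\bar I\epsilon}N\,.
\end{equation}
The parameters $t$ and $\omega$ are still free.

\section{Results}\label{sec:results}

\subsection{Critical point}

Our main result is the following.
For $s\le1$ and large $N$,
\begin{equation}\label{eq:result}
\begin{aligned}
m&>0&&\text{if }\ \gamma\ge\gamma_+\,,\\
m&=0&&\text{if }\ E_r\le\gamma\le\gamma_-\,.
\end{aligned}
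\end{equation}
For a sub-Ohmic reservoir, $s<1$, the thresholds are
\begin{align}\label{eq:sub}
\gamma_\pm&=h+\frac{a_s}N\pm\frac C{N^{1+c}}\,,\notag\\
a_s&=\frac1\pi\int_0^\infty\frac{3h-K(\omega)}{\omega^2/h+K(\omega)}\,d\omega-h\,.
\end{align}
For an Ohmic reservoir, $s=1$, they are
\begin{align}\label{eq:ohm}
\gamma_+&=h+\frac{a_1\ln N+C}N\,,\qquad a_1=\frac{12h}{\pi\eta}\,,\notag\\
\gamma_-&=h+\frac{a_1(\ln N-4\ln\ln N)-C}N\,.
\end{align}

If $E_r\le h$, the critical point $\gamma_c(N)=\inf\{\gamma\ge E_r:m>0\}$ thus lies between $\gamma_-$ and $\gamma_+$.
In this regime $a_s>0$.
Indeed, the integrand decreases with $K$, we have $K<h$, and $K\equiv h$ would give $a_s=0$.
On the other hand, $a_s\to-\infty$ as $\eta\to\infty$.
Since the first line of Eq.~\eqref{eq:result} holds at any coupling strength, a strong sub-Ohmic reservoir orders the finite system even slightly below $\gamma=h$.

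To prove the sub-Ohmic case, note that $D(\omega)\asymp\omega^s$ at small $\omega$, where $\asymp$ means equality up to constant factors.
Hence $I(0)$ is finite, $I(0)-I(t)=O(t^c)$, and $a(0)=a_s$.
We choose $\omega=N^{-1/2}$ and $t=N^{-s/4}$ in Eq.~\eqref{eq:main}.
Then $\epsilon=O(N^{-s/4})$, so that $\Delta$ is bounded away from zero for $\gamma\le\gamma_-$, uniformly in fine discretizations.
Criterion (i) gives $m=0$.

Conversely, Eq.~\eqref{eq:xlow} shows that $x\ge I(0)+N^{-1/2}$ for $\gamma\ge h+a_s/N+CN^{-3/2}$, where $I(0)$ is the continuum value.
With ${\rm sinc}\,u=(\sin u)/u$, the infrared bound gives
\begin{equation}
\avg{Y_L^2}\ge x-\int_0^\infty\frac{d\omega}{2\pi}\frac{1-{\rm sinc}^2(\omega L/2)}{D(\omega)}\,.
\end{equation}
At fixed $L$, the integral converges to a value below $I(0)$ as the discretization is removed.
Thus $\avg{Y_L^2}\ge N^{-1/2}$.
As $Y_L$ is symmetric and $Y_L^2\le N/4$, it follows that ${\rm Prob}(Y_L\ge N^{-1/4}/2)\ge N^{-3/2}$.
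Criterion (ii) gives $m>0$.

In the Ohmic case, $D(\omega)=\eta\omega/4+O(\omega^2|\ln\omega|)$ for small $\omega>0$, and therefore
\begin{equation}\label{eq:Iohm}
I(t)=\frac2{\pi\eta}\ln\frac1t+O(1)\,.
\end{equation}
We choose $\omega=(\ln N)^3/N$ and $t=(\ln N)^4/N$ in Eq.~\eqref{eq:main}.
Then $\bar I\epsilon=O(1)$ and $a(t)=a_1(\ln N-4\ln\ln N)+O(1)$, which proves $m=0$ for $\gamma\le\gamma_-$.
Since $I(0)$ now diverges, the infrared bound alone cannot establish order.
The proof that $m>0$ for $\gamma\ge\gamma_+$ requires an induction over time scales and is given in App.~\ref{app:ohmic}.

\subsection{Finite-size scaling}

We now set $\gamma=h$, assume $E_r\le h$, and allow any $s>0$.
The growth of $\chi$ and $x$ with $N$ is listed in Tab.~\ref{tab:scaling}.

\begin{table}[t]
\begin{tabular}{|c||c|c|}
\hline
 & $\chi$ & $x=\avg{J_x^2}/N$\\ \hline\hline
$s<1$ & $\simeq N/(2a_s)$ & $\simeq I(0)$\\ \hline
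$s=1$ & $\simeq N/(2a_1\ln N)$ & $\simeq 2\ln N/(\pi\eta)$\\ \hline
$1<s<2$ & $\asymp N^{s/(2s-1)}$ & $\asymp N^{(s-1)/(2s-1)}$\\ \hline
$s=2$ & $\asymp N^{2/3}(\ln N)^{1/3}$ & $\asymp(N/\ln N)^{1/3}$\\ \hline
$s>2$ & $\asymp N^{2/3}$ & $\asymp N^{1/3}$\\ \hline
\end{tabular}
\caption{\label{tab:scaling}
Susceptibility and order parameter fluctuations at $\gamma=h$ for $E_r\le h$.
The symbol $\simeq$ means that the ratio of both sides tends to one as $N\to\infty$.}
\end{table}

For $s\le1$, the choices of $t$ and $\omega$ made above give the required lower bounds on $\Delta$.
Then $x\le I(\Delta)$ bounds $x$ from above, and Eq.~\eqref{eq:M} bounds $M$ from above.
The matching bounds follow from $\Delta\le M$ and $x\ge zI(M)$.

For $s>1$, the small-frequency behavior is $D\asymp\omega^s$ for $s<2$, $D\asymp\omega^2|\ln\omega|$ for $s=2$, and $D\asymp\omega^2$ for $s>2$.
In each case $I(t)\asymp\omega_t/t$ diverges as $t\to0$, where $D(\omega_t)=t$.
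Define $t_N$ by $Nt_N=I(t_N)$.
In Eq.~\eqref{eq:main}, take $t=Bt_N$ and choose $\omega$ with $D(\omega)=\epsilon_0t$.
Then
\begin{equation}
\epsilon\le\epsilon_0+C(\epsilon_0)/B+o(1)\,.
\end{equation}
Fixing first a small $\epsilon_0$ and then a large $B$, we obtain $\Delta\ge cI(Bt_N)/N\ge c't_N$.
The same chain of inequalities as before now gives $x\le CNt_N$, then $\Delta\le M\le Ct_N$, and finally $x\ge cNt_N$.
Hence $\chi\asymp1/t_N$ and $x\asymp Nt_N$, which are the remaining entries of the table.

The exponents for $s>1$ are those suggested by power counting in a long-range $\varphi^4$ theory, with its familiar crossover at $s=2$~\cite{fmn}.
For $s>2$ they agree with the isolated model~\cite{dusuel}.
This covers the cubic spectral density used in Ref.~\cite{ks}, where the steady state of the polaron master equation is the Gibbs state of the isolated model.
For $s\le2$, that description of the critical ground state fails at arbitrarily small $\eta$.
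The comparison is independent of the frame, because $J_x$ commutes with the polaron transform.

\subsection{Multi-spin-boson model}

The model of Ref.~\cite{winter} has no direct spin-spin interaction, which corresponds to $\tilde\gamma=0$.
It has a sharp cutoff, and its coupling constant is $\alpha=\eta/(4\pi N)$.
Thus $\gamma=E_r=2N\alpha\omega_c/s$.

Our estimates are locally uniform in $\eta$, so Eq.~\eqref{eq:result} applies along this line.
For $s<1$ we find
\begin{equation}
\alpha_c=\frac{sh}{2\omega_cN}+\frac{s\,a_s}{2\omega_cN^2}+O(N^{-2-c})\,,
\end{equation}
with $a_s$ evaluated at $\eta=2\pi sh/\omega_c$.
This proves the form proposed in Eq.~(28) of Ref.~\cite{winter} and supplies its unknown coefficient.
For $s=1$ we obtain instead
\begin{equation}
\alpha_c=\frac h{2\omega_cN}+\frac3{\pi^2}\frac{\ln N}{N^2}+O\Big(\frac{\ln\ln N}{N^2}\Big)\,.
\end{equation}
The coefficient of the logarithm depends on neither $h$ nor $\omega_c$.

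\section{Summary}

We have determined how the critical point of the dissipative LMG model approaches that of the isolated model.
The reservoir shifts it by $a_s/N$ in the sub-Ohmic case and by $12h\ln N/(\pi\eta N)$ in the Ohmic case, to leading order.
The same bounds give the finite-size scaling at $\gamma=h$ for all spectral exponents.

Two questions remain open.
Our proof of disorder uses $\tilde\gamma\ge0$, so for $E_r>h$ we have only shown that order is present above $\gamma_+$.
In the Ohmic case, $\gamma_+$ and $\gamma_-$ still differ by $O(N^{-1}\ln\ln N)$.
All our statements concern equilibrium at zero temperature.

\appendix

\section{Bounds on the response function}\label{app:response}

The following algebra is closely related to Mori's projection method~\cite{mori}.
For real symmetric operators $A,B$ of odd parity, define
\begin{equation}
G_{AB}(\omega)=\Big\langle A\,\frac{2\cH}{\cH^2+\omega^2}\,B\Big\rangle\,.
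\end{equation}
This form is symmetric and positive semidefinite.
It satisfies $G_{XX}=G$ and $\int G_{AB}\,d\omega/2\pi=\avg{AB}$.
We also use $\cH^2B\Omega=-\ddot B\Omega$ and $2\avg{A\cH B}=\avg{[A,[H,B]]}$, which give
\begin{equation}\label{eq:basic}
\omega^2G_{AB}-G_{A\ddot B}=\avg{[A,[H,B]]}\,.
\end{equation}

Take $B=q_k$ and $A\in\{X,R\}$.
The right-hand side vanishes: $[H,q_k]$ commutes with $X$ and $Z$, its commutator with $F$ is a number, and $\avg{Z-z}=0$.
By Eq.~\eqref{eq:eom},
\begin{equation}\label{eq:GF}
G_{Aq_k}=-\frac{2g_k\nu_k}{\nu_k^2+\omega^2}G_{AX}\,,\quad G_{AF}=2(\gamma-K)G_{AX}\,.
\end{equation}

Next take $B=X$, for which $[H,X]=-\ii hP$.
The commutators $\ii[X,P]=-Z/2$, $\ii[F,P]=-\tilde\gamma Z$ and $\ii[Z,P]=2X/N$ give
\begin{equation}
\sigma\equiv\frac2z\avg{\ii[R,P]}=\frac4{z^2}\Big[\frac{\avg{FX}}N-\frac{\tilde\gamma}2{\rm Var}(Z)\Big]\,.
\end{equation}
With $\Lambda=2(h/z-\gamma+D_z)$, Eq.~\eqref{eq:basic} for $A=X$ and $A=R$ becomes
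\begin{equation}
\Lambda G=1+G_{XR}\,,\qquad\Lambda G_{XR}=G_{RR}-\sigma\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:Tmatrix}
\Lambda^2G=\Lambda-\sigma+G_{RR}\,,\qquad\Lambda+\sigma=2(M+D_z)\,.
\end{equation}

The Cauchy-Schwarz inequality $G_{XR}^2\le G\,G_{RR}$ now reduces to $(\Lambda+\sigma)G\ge1$.
This is the right half of Eq.~\eqref{eq:sandwich}.
For $\gamma<h$ we have $\Lambda>0$ and $\Lambda G=1-y$ with $y=(\sigma-G_{RR})/\Lambda<1$.
Hence $1/G\ge\Lambda(1+y)$.
Together with $G_{RR}\le\avg{R^2}/\omega$, this proves Eq.~\eqref{eq:reverse}.

It remains to prove the infrared bound.
Let $u=X\Omega$ and $\omega\ne0$.
By the spectral theorem, every $v\perp\Omega$ satisfies
\begin{equation}
G(\omega)\le\avg{u-v,2\cH^{-1}(u-v)}+\omega^{-2}\avg{v,2\cH v}\,.
\end{equation}
Choose $v=(\beta X+\sum_k\beta_kq_k)\Omega$.
Then $u-v=(\beta'X-\sum_k\beta_kQ_k)\Omega$, where
\begin{equation}\label{eq:constraint}
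\beta'+\beta-\sum_k2g_k\beta_k/\nu_k=1\,.
\end{equation}
From $Q_k\Omega=\nu_k^{-2}\cH^2q_k\Omega$ we get $\avg{X\cH^{-1}Q_k}=0$ and $\avg{Q_l\cH^{-1}Q_k}=\delta_{kl}/\nu_k$.
Also $\avg{X\cH q_k}=0$ and $\avg{q_l\cH q_k}=\nu_k\delta_{kl}$.
Therefore
\begin{equation}
G(\omega)\le\chi\beta'^2+\frac{hz}{2\omega^2}\beta^2+\sum_k\frac2{\nu_k}\Big(1+\frac{\nu_k^2}{\omega^2}\Big)\beta_k^2\,.
\end{equation}
The minimum subject to Eq.~\eqref{eq:constraint} is $(1/\chi+2D_z)^{-1}$, as claimed.

\section{Ground-state moments}\label{app:moments}

Let $0\le\gamma\le h(1+N^{-1/2})$.
Set $n=N/2-J_z\ge0$, $\bar n=\avg n$ and $p=\avg{P^2}$, so that $z=1-2\bar n/N$.
The fixed spin length implies
\begin{equation}\label{eq:casimir}
n=X^2+P^2-\tfrac12+n^2/N\,.
\end{equation}
The trial state with $n=0$ and an empty reservoir gives $E\le-hN/2+E_r/4$.
Hence
\begin{equation}\label{eq:lower}
\cH\ge hn-\gamma X^2+H_R-E_r/4\,.
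\end{equation}
The operators $c_k+g_kX/\nu_k$ are canonical, so the Cauchy-Schwarz inequality gives $F^2\le C(X^2+H_R+1)$.
Taking the expectation of Eq.~\eqref{eq:lower}, we see that $\bar n$, $p$, $\avg{H_R}$ and $\avg{F^2}$ are all $O(1+x)$.
A double commutator then yields
\begin{equation}\label{eq:nHn}
\avg{n\cH n}=\tfrac12\avg{FX}-\tilde\gamma p\le C(1+x)\,.
\end{equation}

\subsection{Proof of Eq.~\eqref{eq:M}}

Equations~\eqref{eq:casimir} and~\eqref{eq:lower} imply $\cH\ge hn^2/(2N)-C$.
Thus $\avg{n^2}\le CN$, and $x\le\bar n+\tfrac12\le C\sqrt N$.
By Eq.~\eqref{eq:nHn} we also have $\avg{n^4}\le CN(1+\avg{n^2})$.
H\"older's inequality $\avg{n^2}^3\le\bar n^2\avg{n^4}$ turns this into
\begin{equation}
\avg{n^2}\le C\sqrt N(1+x)\,.
\end{equation}
Expanding Eq.~\eqref{eq:Mdef}, we obtain
\begin{equation}\label{eq:Mexp}
M=h-\gamma+\frac2N\big[h\bar n+\avg{FX}\big]+O\Big(\frac{1+x}{N^{3/2}}\Big)\,.
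\end{equation}
In particular $M=O(\delta)$.

Define $w'=\int KG\,d\omega/2\pi$ and $r(\omega)=1-2D_zG$.
By Eq.~\eqref{eq:sandwich}, $0\le r\le2MG$, so $\bar r=\int r\,d\omega/2\pi$ is $O(\delta x)$.
Equation~\eqref{eq:GF} gives $\avg{FX}=2\gamma x-2w'$.
Furthermore,
\begin{equation}
p=\frac{\avg{X\cH^2X}}{h^2}=\int\frac{d\omega}{2\pi}\,\frac{hz/2-\omega^2G}{h^2}=\frac zh\Big(w'+\frac{\bar r}2\Big)\,.
\end{equation}
Finally, $w-w'=\int(K/2D)(1-2DG)\,d\omega/2\pi$ lies between $0$ and $\bar r/2+(1-z)w$.
Inserting these relations and Eq.~\eqref{eq:casimir}, we find
\begin{equation}
h\bar n+\avg{FX}=3hx-w-\frac h2+O\big(\delta(1+x)\big)\,.
\end{equation}
With Eq.~\eqref{eq:Mexp}, this proves Eq.~\eqref{eq:M}.

\subsection{Proof of Eq.~\eqref{eq:R2}}

For $\tilde\gamma\ge0$ the Gaussian inequality gives $\avg{X^4}\le3x^2$ and $\avg{X^6}\le15x^3$.
In the eigenbasis of $J_x$, the operator $J_z$ connects only neighboring eigenvalues $\mu$ and $\mu+1$, with matrix elements of size at most $N$.
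A double commutator with $X^2$ multiplies these by $(2\mu+1)^2/N^2$.
Hence $\avg{X^2\cH X^2}\le C(1+x)$.
Applying Eq.~\eqref{eq:lower} to the vector $X^2\Omega$ gives
\begin{equation}
\avg{X^2nX^2}\le C(1+x)^3\,.
\end{equation}

Next, $[n,[n,X^2]]=2(X^2-P^2)$ implies
\begin{align}
\avg{nX^2n}&={\rm Re}\avg{n^2X^2}+p-x\notag\\
&\le\avg{n^3}^{1/2}\avg{X^2nX^2}^{1/2}+p\,.
\end{align}
Applying Eq.~\eqref{eq:lower} to $n\Omega$ and using Eq.~\eqref{eq:nHn},
\begin{equation}
h\avg{n^3}+\avg{nH_Rn}\le\gamma\avg{nX^2n}+C\avg{n^3}^{2/3}+C(1+x)\,.
\end{equation}
It follows that $\avg{n^3}$, $\avg{nX^2n}$ and $\avg{nH_Rn}$ are $O((1+x)^3)$, and so is $\avg{nF^2n}$.
Since
\begin{equation}
R=-\frac2{Nz}\big[F(n-\bar n)-\ii\tilde\gamma P\big]\,,
\end{equation}
Eq.~\eqref{eq:R2} follows.

\section{Order in an Ohmic reservoir}\label{app:ohmic}

The induction below is modeled on the multiscale arguments for inverse-square Ising and percolation models~\cite{fs,ns,dgt}.
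We replace their probability estimates by operator norms, so that ferromagnetic couplings are not needed.

\subsection{Gaussian bounds}

Let $A\ge0$ be a functional of the path $(X,q)$ on a time interval of length $L$.
Insert $A$ into the Feynman-Kac kernel of $e^{-L\cH}$, and let $\|A\|$ be the norm of the resulting operator.
Events are identified with their indicator functions.
The kernels are nonnegative and $\|1\|=1$.
Hence this norm is monotone, subadditive, and submultiplicative over non-overlapping intervals.
It does not grow when the interval is enlarged, and $\avg A\le\|A\|$.

Put $L_0=N/h$.
For $\ell=2^iL_0$ with $i=0,1,\dots$, consider the shell of modes with $1/\ell\le\nu_k<2/\ell$.
Summing over this shell, define
\begin{equation}
e_\ell=\sum_k\frac{g_k^2}{\nu_k}\,,\qquad\xi_\ell=-\frac1{2e_\ell}\sum_kg_kq_k\,.
\end{equation}
Then $X-\xi_\ell=\sum_kg_kQ_k/(2e_\ell)$.
In the continuum, $\ell e_\ell=\eta/(2\pi)+O(1/N)$.
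Each step below involves finitely many shells, so this also holds in all sufficiently fine discretizations.

For real functions $u_\ell(\tau)$ and $f_\ell(\tau)$, with $f_\ell$ vanishing at both ends of the interval, we claim that
\begin{align}\label{eq:gauss}
&\Big\|\exp\sum_\ell\int\big[u_\ell(X-\xi_\ell)+\dot f_\ell\,\xi_\ell\big]d\tau\Big\|\notag\\
&\qquad\le\exp\sum_\ell\frac1{4e_\ell}\int\Big(u_\ell^2+\frac{4f_\ell^2}{\ell^2}\Big)d\tau\,,
\end{align}
where now $\dot f=df/d\tau$.
Following Davies' method~\cite{davies}, multiply the evolving vector by $e^{-S}$, where $S=\sum_\ell f_\ell(\tau)\xi_\ell$.
This leaves the initial and final vectors unchanged and turns the generator into $e^{-S}\cH e^S-\sum_\ell u_\ell(X-\xi_\ell)$.
The kinetic energy of mode $k$ is $-\nu_k\partial_{q_k}^2$, and $\sum_k\nu_kg_k^2\le4e_\ell/\ell^2$ within a shell.
The Hermitian part of the generator is therefore at least
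\begin{equation}
\cH-\sum_\ell u_\ell(X-\xi_\ell)-\sum_\ell\frac{f_\ell^2}{\ell^2e_\ell}\,.
\end{equation}
After completing the squares in $Q_k$ and translating the $q_k$, the first two terms become $\cH-\sum_\ell u_\ell^2/(4e_\ell)$.
Since $\cH\ge0$, Eq.~\eqref{eq:gauss} follows.

Let $Y_\ell^-$ and $Y_\ell^+$ be the averages of $X$ over two intervals of length $\ell$, separated by a gap of at most $\ell$.
Choose $f_\ell$ to rise linearly from $0$ to $v$ on the first interval, to stay constant on the gap, and to return to $0$ on the second interval.
With $u_\ell=\dot f_\ell$, the exponent on the left of Eq.~\eqref{eq:gauss} is $v\sum_\ell(Y_\ell^--Y_\ell^+)$.
Each shell contributes at most $10\pi v^2/\eta$ to the exponent on the right.
Optimizing over $v$, we obtain for $j$ distinct lengths $\ell$, any $d>0$, and either sign
\begin{equation}\label{eq:kink}
\Big\|\pm\sum_\ell(Y_\ell^--Y_\ell^+)\ge jd\,\Big\|\le e^{-c_1jd^2}\,,
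\end{equation}
where $c_1=\eta/(40\pi)$.

\subsection{The first scale}

Write $\xi=\xi_{L_0}$ and $e_0=e_{L_0}$.
Fix $u>0$, independent of $N$, and let $\gamma\ge h+(a_1\ln N+6hu)/N$.
Consider $H'=H+e_0\xi^2$, whose quantities we mark by primes.

After passing to normal modes, $H'$ again has the form~\eqref{eq:H}, up to a constant.
The coupling $\tilde\gamma$ and the modes outside the shell are unchanged.
The contribution $\hat W_0(\omega)$ of the shell to the Fourier transform of $W$ is replaced by $2e_0\hat W_0/(2e_0+\hat W_0)$.
Since $\hat W_0(0)=2e_0$, we have $\gamma'=\gamma-e_0/2$.
Moreover $D'\ge D-e_0$, and neither $E_r$ nor $\sum_kg_k^2$ increases.

Equation~\eqref{eq:xlow} and monotonicity in $\gamma$ give
\begin{equation}
x'\ge\frac2{\pi\eta}\ln N+u-C\,,
\end{equation}
with $C$ independent of $u$ for large $N$.
For $\omega\ge1/L_0$ we have $D-e_0\ge D/3$, because $D(1/L_0)\simeq\pi e_0/2$.
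The infrared bound thus yields
\begin{align}
\int_{|\omega|>1/L_0}\frac{d\omega}{2\pi}G'&\le\int_{1/L_0}^\infty\frac{d\omega}{2\pi}\Big(\frac1D+\frac{3e_0}{D^2}\Big)\notag\\
&\le\frac2{\pi\eta}\ln N+C\,.
\end{align}
The frequencies $|\omega|\le1/L_0$ therefore contribute at least $u-C$ to $x'$.

In this range $\hat W_0\ge e_0$, so Eq.~\eqref{eq:GF} gives $G'_{X\xi}=G'\hat W_0/(2e_0+\hat W_0)\ge G'/3$.
By the Cauchy-Schwarz inequality, $G'_{\xi\xi}\ge G'/9$ there.
The variational principle then shows that
\begin{equation}\label{eq:gain}
E'-E\ge e_0\avg{\xi^2}'\ge e_0(u-C)/9\,.
\end{equation}

Given $\theta>0$, choose $u=C+54\theta^2$.
Denote averages over $[0,L_0]$ by a bar.
If $|\overline X|<\theta$, then at least one of the following three events occurs.

(a) $\overline{\xi^2}\le5\theta^2$.
Since $\|\exp(-e_0L_0\overline{\xi^2})\|=e^{-L_0(E'-E)}$, Eq.~\eqref{eq:gain} bounds the norm of this event by $e^{-e_0L_0\theta^2}$.

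(b) $|\overline X-\overline\xi|>\theta$.
Equation~\eqref{eq:gauss} with constant $u_{L_0}$ and $f=0$ bounds its norm by $2e^{-e_0L_0\theta^2}$.

(c) $\overline{(\xi-\overline\xi)^2}>\theta^2$.
Let $\delta\xi=\xi(\tau)-\xi(\tau')$.
Letting $f$ tend to a step function in Eq.~\eqref{eq:gauss} gives $\|e^{v\delta\xi}\|\le e^{v^2/(e_0L_0)}$.
A Gaussian average over $v$ yields $\|\exp(e_0L_0\,\delta\xi^2/8)\|\le\sqrt2$.
On the event (c), the average of $\delta\xi^2$ over $\tau$ and $\tau'$ exceeds $2\theta^2$.
By Jensen's inequality, its norm is at most $\sqrt2\,e^{-e_0L_0\theta^2/4}$.

Altogether,
\begin{equation}\label{eq:base}
\big\|\,|\overline X|<\theta\,\big\|\le5e^{-c\theta^2}\,.
\end{equation}

\subsection{Induction over scales}

For $l\ge0$ set
\begin{equation}
\lambda_l=2^{l+6}\,,\quad L_{l+1}=\lambda_l^4L_l\,,\quad\theta_{l+1}=\theta_l-\theta/\lambda_l\,,
\end{equation}
with $\theta_0=\theta$.
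Then $\theta_l\ge\theta/2$ for all $l$.
A cell of level $l$ is an interval of length $L_l$, and its value is the average of $X$ over it.
Two adjacent cells form a good pair if their values are both $\ge\theta_l$ or both $\le-\theta_l$.
Let $\zeta_l$ be the norm of the event that a given pair is bad.

By Eqs.~\eqref{eq:kink} and~\eqref{eq:base}, we can fix $\theta$, independently of $N$, so large that $\zeta_0\le\lambda_0^{-10}$ and $c_1\theta^2\ge20\ln2$.
We show that $\zeta_l\le\lambda_l^{-10}$ for all $l$.

Write $\lambda=\lambda_l$.
A pair of level $l+1$ consists of $2\lambda^4$ cells of level $l$.
Consider three exceptional events.

(1) There are two non-overlapping bad pairs of level $l$.
This event has norm at most $2\lambda^8\zeta_l^2$.

(2) The values of two adjacent cells differ by more than $\lambda\theta$.
By Eq.~\eqref{eq:kink} with $j=1$, the norm is at most $4\lambda^4\lambda^{-20}$.

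(3) Some cell has $\lambda$ consecutive values $\ge\theta_l$ immediately on one side, and $\lambda$ consecutive values $\le-\theta_l$ immediately on the other.
Apply Eq.~\eqref{eq:kink} with $d=\theta$ and $\ell=2L_l,4L_l,\dots,\lambda L_l$, using this cell as the gap.
Then $j=\log_2\lambda$, and the norm is again at most $4\lambda^4\lambda^{-20}$.

Suppose that none of these events occurs.
By (1), there is a cell that belongs to all bad pairs.
On each side of it, provided that side has at least two cells, all values have the same sign and modulus at least $\theta_l$.
By (3), either the two signs agree or one side has fewer than $\lambda$ cells.
Up to a global sign, all values are therefore $\ge\theta_l$, apart from at most $\lambda$ consecutive ones.
By (2), these remaining values are $\ge\theta_l-\lambda^2\theta$.

Both cells of level $l+1$ then have value at least $\theta_l-\lambda^3\theta/\lambda^4=\theta_{l+1}$, so they form a good pair.
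Since $\lambda\ge64$,
\begin{equation}
\zeta_{l+1}\le2\lambda^{-12}+8\lambda^{-16}\le(2\lambda)^{-10}\,,
\end{equation}
which completes the induction.

By symmetry, ${\rm Prob}(Y_{L_l}\ge\theta/2)\ge1/4$ for every $l$, in all sufficiently fine discretizations.
Criterion (ii) gives $m\ge\theta/2$ for $\gamma\ge\gamma_+$.

\end{document}
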